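\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\Eins}{\mathbf{1}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

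\title{Sharp degree-free Gaussian upper bounds and\\ Faber-Krahn inequalities on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On weighted graphs with an intrinsic metric, we show that relative Faber-Krahn inequalities in large balls are equivalent to volume doubling together with pointwise Gaussian upper heat kernel bounds. The measure is arbitrary, the dimension $n$ is the same on both sides, and no constant depends on the vertex degree. The Gaussian is that of Davies and Pang. The exponent of the polynomial prefactor is lowered from $n/2$ to $(n-1)/2$, which is optimal. This gain comes from a sharpened Davies-Gaffney-Grigor'yan estimate, which needs no Faber-Krahn inequality.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The subject of this article is the continuous-time heat kernel of a weighted graph whose vertex degree may be unbounded. On non-compact complete Riemannian manifolds, Grigor'yan proved that relative Faber-Krahn inequalities hold if and only if the volume is doubling and the heat kernel has Gaussian upper bounds \cite{G94,G09}. Coulhon and Grigor'yan proved the analogue for discrete-time random walks \cite{CG98}. In continuous time, the correct Gaussian on graphs was identified by Davies and Pang \cite{D93,P93}. Bauer, Hua and Yau extended it to intrinsic metrics in their Davies-Gaffney-Grigor'yan lemma \cite{BHY17}.

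For unbounded degree, the characterization problem was taken up by Keller and Rose for Sobolev inequalities \cite{KR22,KR24} and by Rose for Faber-Krahn inequalities \cite{R24}. The latter article is our starting point. It derives Gaussian bounds and doubling with correction factors which are powers of the vertex degree. Its converse needs a local regularity condition and returns a variable dimension. If the degree grows like $r^k$, the resulting bound on this dimension is asymptotically $n(1+k/2)$ instead of $n$. A version for all times, again with degree-dependent errors, is given in \cite[Section~8]{R25}. Recently, Rose removed the degree from the Gaussian bound by replacing the heat kernel with a space-time average of semigroup norms \cite{R26}. There, a correction remains in the doubling property, and the converse covers subsets of prescribed relative measure with a scale-dependent dimension.

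We prove that the pointwise bounds hold without degree corrections, which gives an exact equivalence with a fixed dimension. We also improve the polynomial factor in front of the Gaussian. It has exponent $n/2$ in \cite{KR22,KR24,R24,R26}, and we obtain the optimal exponent $(n-1)/2$. On manifolds this exponent is due to Sikora \cite{S96} and is sharp by an example of Molchanov \cite{M75}, see also \cite{CS08}. Sikora's proof uses finite propagation speed for the wave equation, which fails on graphs. We use a weighted resolvent estimate instead.

\subsection{The set-up}

We follow the terminology of \cite{KLW21,R24}. Let $X$ be countable, let $m\colon X\to(0,\infty)$ be a measure, and let $b\colon X\times X\to[0,\infty)$ be symmetric, zero on the diagonal, and such that
\[
\Deg_x:=\frac1{m(x)}\sum_{y}b(x,y)<\infty,\qquad x\in X.
\]
We write $x\sim y$ if $b(x,y)>0$, and $\nabla_{xy}f=f(x)-f(y)$. The norm of $\ell^q(X,m)$ is $\|\cdot\|_q$, and $\|\cdot\|=\|\cdot\|_2$.

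\begin{assumption}
We are given a pseudo-metric $\rho$ on $X$ which is \emph{intrinsic}, i.e.,
\[
\sum_y b(x,y)\rho(x,y)^2\le m(x),\qquad x\in X.
\]
The balls $B_x(r)=\{y\colon\rho(x,y)\le r\}$ are finite, and there is $S\in(0,\infty)$ with $\rho(x,y)\le S$ whenever $x\sim y$.
\end{assumption}

In particular, the graph is locally finite. Unlike \cite{KR24,R24,R26}, we do not require a path metric. Put
\[
\cE(f,g)=\frac12\sum_{x,y}b(x,y)\nabla_{xy}f\,\overline{\nabla_{xy}g},\qquad \cE(f)=\cE(f,f),\qquad
\Delta f(x)=\frac1{m(x)}\sum_yb(x,y)\nabla_{xy}f.
\]
We also write $\Delta$ for the Friedrichs extension from the finitely supported functions, $\Lambda=\inf\spec(\Delta)$, and $p_t(x,y)$ for the kernel of $\e^{-t\Delta}$ with respect to $m$. For finite $K\subset X$, let $\Delta_K$ be the Dirichlet restriction to functions supported in $K$. Denote its heat kernel by $p^K$ and its lowest eigenvalue by $\lambda(K)\ge\Lambda$. We use the standard facts that $0\le p^K\le p$ and that $p^K\to p$ pointwise as $K\uparrow X$, see \cite[Chapter~1]{KLW21}.

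For $d\ge0$ and $t>0$ define
\[
\omega(d,t)=\frac{\sqrt{t^2+d^2S^2}-t}{S^2},\qquad
\zeta(d,t)=\frac dS\arsinh\frac{dS}t-\omega(d,t).
\]
Thus $\zeta$ is the Davies-Pang function, and $\omega(d,t)\le\frac{d^2}{2t}\wedge\frac dS$. If $x,y,t$ are clear from the context, $\omega$ and $\zeta$ are evaluated at $(\rho(x,y),t)$.

\begin{definition}
Let $0<R_1\le R_2\le\infty$, $B\subset X$, and let $a\in(0,1]$, $C\ge1$, $n>0$ be constants.
\begin{itemize}
\item[(FK)] The \emph{relative Faber-Krahn inequality} $FK(R_1,R_2,a,n)$ holds in $B$ if
\[
\lambda(U)\ge\frac a{r^2}\left(\frac{m(B_x(r))}{m(U)}\right)^{2/n}
\]
for all $x\in B$, $R_1\le r\le R_2$, and non-empty $U\subset B_x(r)$. The weaker condition $FK^+(R_1,R_2,a,n)$ has $\lambda(U)+r^{-2}$ on the left-hand side.
\item[(V)] \emph{Volume doubling} $V(R_1,R_2,C,n)$ holds in $B$ if $m(B_x(r_2))\le C(r_2/r_1)^n\,m(B_x(r_1))$ for all $x\in B$ and $R_1\le r_1\le r_2\le R_2$.
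\item[(G)] The \emph{Gaussian upper bound} $G(R_1,R_2,C,n)$ holds in $B$ if for all $x,y\in B$ and $0<t\le R_2^2$
\[
p_t(x,y)\le C\left(\frac{r^2}t\right)^{n/2}\frac{(1+\omega)^{\frac{n-1}2}}{\sqrt{m(B_x(r))\,m(B_y(r))}}\,\e^{-\zeta},\qquad r=\sqrt t\vee R_1 .
\]
\item[(O)] The \emph{on-diagonal bound} $O(R_1,R_2,C,n)$ is the case $x=y$ of (G).
\end{itemize}
Radii and times are always finite, and we omit $R_2$ if $R_2=\infty$.
\end{definition}

For $t\ge R_1^2$ the factor $(r^2/t)^{n/2}$ equals one. Throughout, $C_n$ denotes a constant depending only on $n$, whose value may change from line to line.

\subsection{Global and localized main results}

Our main result is the following.

\begin{theorem}[general measure]\label{thm:main}
Let the graph be connected and infinite, $n>0$, and $R\ge S$. The following are equivalent.
\begin{enumerate}[(i)]
\item $FK(R,a,n)$ holds in $X$ for some $a$.
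\item $FK^+(R,a,n)$ holds in $X$ for some $a$.
\item $V(R,C,n)$ and $G(R,C,n)$ hold in $X$ for some $C$.
\item $V(R,C,n)$ and $O(R,C,n)$ hold in $X$ for some $C$.
\item For some $a$ and $C$, the following hold in $X$: $V(R,C,n)$, the bound $p_t(x,x)\le C/m(B_x(\sqrt t))$ for $t\ge R^2$, and $FK(R',R',a,n)$ at the single radius $R'=2(n+1)R$.
\end{enumerate}
In each implication, the new constants depend only on the given constants $a$, $C$, $n$. They do not depend on $R$, $S$, or the graph.
\end{theorem}

\begin{remark}
Let $n>2$. The Sobolev inequalities in balls considered in \cite{KR24} imply (ii) by H\"older's inequality. They follow from (i) by truncation \cite{BCLS95}. Hence they can be added to the list, again without corrections or loss of dimension.
\end{remark}

\begin{remark}
Some information on small scales, as in (iii)--(v), is indispensable. By Proposition~\ref{prop:small}, doubling, on-diagonal bounds for large times, and the local regularity property of \cite{R24} together do not imply (FK) with any constant dimension.
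\end{remark}

The Gaussian bound follows from a localized statement. It involves one ball around each of the two vertices, and the two balls may have different dimensions.

\begin{theorem}[localized Gaussian bound]\label{thm:local}
Let $x,y\in X$ and $R>0$. For $z\in\{x,y\}$, assume that $FK^+(R,R,a_z,n_z)$ holds in $\{z\}$ and $R\ge2(n_z+1)S$. Then for all $t>0$
\[
p_t(x,y)\le C_{n_x}C_{n_y}\frac{\e^{-\Lambda(t-t\wedge R^2)-\zeta}}{\sqrt{(1+\omega)M_xM_y}},
\]
where
\[
M_z=m(z)\vee\left[\Big(\frac{a_z\tau}{R^2}\Big)^{n_z/2}m(B_z(R))\right],\qquad \tau=R^2\wedge\frac t{1+\omega}.
\]
\end{theorem}

Doubling and the converse are localized in Theorems~\ref{thm:doubling} and~\ref{thm:converse}. Applied ball by ball, these three results also treat variable $a$ and $n$.

\begin{remark}[comparison with earlier bounds]
Let $\eta=S^{-1}\arsinh(\rho(x,y)S/t)$. The prefactor in \cite{R24} is $\Psi\cdot(1\vee t\eta^2)^{n/2}$, where $\Psi\ge1$ is the degree correction. For $R=\sqrt t\ge2(n+1)S$, Theorem~\ref{thm:local} implies that bound up to a constant depending on $a,n,S$. Indeed, if $\eta S\le1$, then $\omega\le t\eta^2$. If $\eta S>1$, then $\Psi\ge(\Deg_x\Deg_y)^{n/4}$ and $t\le S^2t\eta^2$, while (FK) for $U=\{z\}$ gives $M_z\ge m(z)\ge(a/(t\Deg_z))^{n/2}m(B_z(\sqrt t))$.

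On $\ZZ$ with normalizing measure, take $n=1$ and $R=4\vee\sqrt t$. Theorem~\ref{thm:local} gives $p_t(0,N)\le C(t\vee N)^{-1/2}\e^{-\zeta}$ for all $t>0$ and $N\ge1$. This is the true order of the kernel \cite{P93}.
\end{remark}

The factor $(1+\omega)^{-1/2}$ is universal. The next theorem improves the sharp Davies-Gaffney-Grigor'yan lemma of \cite{BHY17} by exactly this factor, up to an absolute constant.

\begin{theorem}[Davies-Gaffney-Grigor'yan estimate]\label{thm:dgg}
Let $f,g\in\ell^2(X,m)$ be supported in non-empty sets $A$ and $B$, respectively, and let $d=\rho(A,B)$. Then for all $t>0$
\[
|\langle\e^{-t\Delta}f,g\rangle|\le\frac{15}{\sqrt{1+\omega(d,t)}}\,\e^{-\Lambda t-\zeta(d,t)}\|f\|\|g\|.
\]
\end{theorem}

Finally, the exponent in (G) cannot be lowered.

\begin{theorem}[optimality]\label{thm:sharp}
For every real $n\ge1$ there is a connected infinite graph with $S=1$ satisfying $FK(1,1/720,n)$ in $X$, and there are vertices $x^N,y^N$ with $\rho(x^N,y^N)=N$, $N=2,4,8,\dots$, with the following property. For every $t>0$ there is $c=c_{n,t}>0$ such that for all $N$
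\[
p_t(x^N,y^N)\ge c\,\frac{(1+\omega)^{\frac{n-1}2}}{\sqrt{m(B_{x^N}(\sqrt t))\,m(B_{y^N}(\sqrt t))}}\,\e^{-\zeta}.
\]
\end{theorem}

Here $t$ is fixed and $N\to\infty$, so $\omega\sim N$, whereas $t\eta^2\sim t\ln^2N$. Thus for $n>1$ the bound of \cite{R24} becomes false if $\Psi$ is simply deleted. The change of the polynomial factor is necessary.

\subsection{Strategy of the proofs}

The degree enters \cite{KR24,R24} because iterations over shrinking annuli are stopped at the jump size. We avoid this in two ways.

For doubling, Section~\ref{sec:doubling} runs the classical iteration, cf.~\cite{C96}, down to radius zero. This is possible since the energy of an edge can be charged to the endpoint lying in the support of the test function.

For the heat kernel, Section~\ref{sec:weighted} uses a single cut-off function. We first bound the Dirichlet kernel of a ball with exponential weights. This is Davies' method \cite{D87} in the form of Fabes and Stroock \cite{FS86} and Carlen, Kusuoka and Stroock \cite{CKS87}, with an edge inequality that keeps the function $\cosh$. We then compare the Dirichlet kernel with the full kernel, using stronger weights at earlier times. If $R\ge2(n+1)S$, the gain from the weights beats the singularity at time zero.

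Section~\ref{sec:dgg} proves Theorem~\ref{thm:dgg} by integrating the resolvent of the conjugated Laplacian along a parabola enclosing its numerical range. Flattening the weight slightly near $A$ and $B$ creates positivity there. This gives a weighted resolvent bound on the parabola itself, in the spirit of Kato's smoothness estimates \cite{K66}.

Section~\ref{sec:gauss} combines these results. The converse in Section~\ref{sec:converse} is Grigor'yan's argument \cite{G09}. The observation that bounds for all times yield (FK) in large balls of graphs is also in \cite{R25}. Section~\ref{sec:examples} contains the examples.

\section{Doubling without correction terms}\label{sec:doubling}

\begin{theorem}\label{thm:doubling}
If $FK^+(R,R,a,n)$ holds in $\{o\}$, then for all $0<r\le R$
\[
\frac{m(B_o(R))}{m(B_o(r))}\le\left(\frac{5\cdot2^n}a\right)^{n/2}\left(\frac Rr\right)^n.
\]
\end{theorem}

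\begin{proof}
Write $m(r)=m(B_o(r))$, $\kappa=aR^{-2}m(R)^{2/n}$, and $f=(r-\rho(o,\cdot))_+$. Every edge contributing to $\cE(f)$ has an endpoint in $B_o(r)$, so
\[
\cE(f)\le\sum_{x\in B_o(r)}\sum_yb(x,y)\rho(x,y)^2\le m(r).
\]
Since $\|f\|^2\ge r^2m(r/2)/4$, the assumption gives
\[
\kappa\,m(r)^{-2/n}\le\frac{4m(r)}{r^2m(r/2)}+\frac1{R^2}\le\frac{5m(r)}{r^2m(r/2)}.
\]
For $\nu(r)=m(r)(\kappa r^2)^{-n/2}$, this reads $\nu(r/2)\le5\cdot2^n\nu(r)^{1+2/n}$. If $\nu(r)\le(5\cdot2^n)^{-n/2}$ for some $r\le R$, induction yields $\nu(2^{-k}r)\le\nu(r)$ for all $k$. This is impossible, because $m(s)\ge m(o)>0$ forces $\nu(s)\to\infty$ as $s\to0$. Hence $\nu(r)>(5\cdot2^n)^{-n/2}$, which is the claim.
\end{proof}

\section{Integral maximum principle and resolvent bounds}\label{sec:dgg}

For $\eta\ge0$ put
\[
h(\eta)=\frac{\cosh(\eta S)-1}{S^2},\qquad \varepsilon(\eta)=\frac{\tanh(\eta S/2)}S\le\frac\eta2\wedge\frac1S.
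\]
For $\eta>0$ we have $h'/h=1/\varepsilon$, so $\ln h$ is concave. Together with $\coth u\le1+1/u$ this gives
\begin{equation}\label{eq:h}
h(\gamma)\le h(\eta)\,\e^{(\gamma-\eta)/\varepsilon(\eta)},\qquad \frac1{\varepsilon(\eta)}\le S+\frac2\eta,\qquad\gamma,\eta>0.
\end{equation}
Moreover, a direct computation shows
\begin{equation}\label{eq:legendre}
th(\eta)=\omega(d,t),\quad \eta d-th(\eta)=\zeta(d,t)\qquad\text{for }\ \eta=\frac1S\arsinh\frac{dS}t.
\end{equation}

For $\phi\colon X\to\RR$ let
\[
h_\phi(x)=\frac1{m(x)}\sum_yb(x,y)\big(\cosh(\nabla_{xy}\phi)-1\big).
\]
Since $(\cosh u-1)/u^2$ is increasing on $(0,\infty)$ and $\rho$ is intrinsic,
\begin{equation}\label{eq:hphi}
h_\phi(x)\le h(\eta)\qquad\text{if }\ |\nabla_{xy}\phi|\le\eta\rho(x,y)\ \text{ for all }y\sim x.
\end{equation}

Fix a finite set $K$ and let $H_\phi=\e^\phi\Delta_K\e^{-\phi}$. For $f,g$ supported in $K$, and with $\delta=\nabla_{xy}\phi$,
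\begin{equation}\label{eq:form}
\langle H_\phi f,g\rangle=\frac12\sum_{x,y}b(x,y)\Big(f(x)\bar g(x)+f(y)\bar g(y)-\e^{\delta}f(y)\bar g(x)-\e^{-\delta}f(x)\bar g(y)\Big).
\end{equation}

\begin{lemma}\label{lem:sector}
For complex $f$ supported in $K$ and $|\theta|<\pi/2$,
\[
\re\big(\e^{i\theta}\langle H_\phi f,f\rangle\big)\ge\cos\theta\;\cE(|f|)-\frac1{\cos\theta}\sum_Xm\,h_\phi|f|^2.
\]
\end{lemma}

\begin{proof}
Let $c=\cos\theta$. For an edge, let $k=\cosh\delta-1$, $u=|f(x)|$, $v=|f(y)|$, and write $f(y)\bar f(x)=uv\,\e^{i\alpha}$. Since $\sinh^2\delta=2k+k^2$,
\[
\re\,\e^{i\theta}(\e^{\delta+i\alpha}+\e^{-\delta-i\alpha})=2(c\cosh\delta\cos\alpha-\sin\theta\sinh\delta\sin\alpha)\le2\sqrt{c^2+\sinh^2\delta}\le2\Big(c+\frac kc\Big).
\]
Hence, after multiplication by $\e^{i\theta}$, the bracket in \eqref{eq:form} has real part at least
\[
c(u-v)^2-\frac{2k}cuv\ge c(u-v)^2-\frac kc(u^2+v^2).
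\]
Summing over the edges proves the lemma.
\end{proof}

The case $\theta=0$ gives the integral maximum principle, cf.~\cite{BHY17,R24}.

\begin{corollary}\label{cor:imp}
Let $h_\phi\le h$ on $X$ for a constant $h$, and let $f_t=\e^{-tH_\phi}f$. Then $\|f_t\|\le\e^{t(h-\Lambda)}\|f\|$. If $f\ge0$, then also
\[
\|f_t\|^2+2\int_0^t\cE(f_\sigma)\drm\sigma\le\e^{2th}\|f\|^2.
\]
\end{corollary}

\begin{proof}
We have $\frac{\mathrm d}{\mathrm dt}\big(\e^{-2th}\|f_t\|^2\big)\le-2\e^{-2th}\cE(|f_t|)$. For the first claim use $\cE(|f_t|)\ge\Lambda\|f_t\|^2$. For the second, note $f_t\ge0$ and integrate.
\end{proof}

The following weighted form of Theorem~\ref{thm:dgg} also applies to functions which merely decay away from $A$ and $B$. We write $\rho_A=\rho(\cdot,A)$ and $\rho_o=\rho(\cdot,o)$.

\begin{theorem}\label{thm:wdgg}
Let $A,B\subset X$ be non-empty, $d=\rho(A,B)$, $\eta\ge0$, $h=h(\eta)$, and $\varepsilon=\varepsilon(\eta)$. For $f,g$ supported in $K$ and $t>0$,
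\[
|\langle\e^{-t\Delta_K}f,g\rangle|\le15\,\frac{\e^{-\eta d+th-\Lambda t}}{\sqrt{1+th}}\,\big\|\e^{(\eta+\varepsilon)\rho_A}f\big\|\,\big\|\e^{(\eta+\varepsilon)\rho_B}g\big\|.
\]
\end{theorem}

\begin{proof}
The case $\eta=0$ follows from $\Delta_K\ge\Lambda$. Let $\eta>0$. We proceed in three steps.

First, we choose the weight. Let $\psi=\rho_A\wedge d$ and $W(s)=\e^{-\varepsilon(s\wedge(d-s))}$ for $s\in[0,d]$. Put
\[
w=W\circ\psi,\qquad\phi(x)=\int_0^{\psi(x)}\big(\eta-\varepsilon W(s)^2\big)\drm s.
\]
Since $\int_0^d\varepsilon W^2\le1$, we have $\eta\psi-1\le\phi\le\eta\psi$. Let $x\sim y$. For $s$ between $\psi(x)$ and $\psi(y)$ we have $W(s)^2\ge\e^{-2\varepsilon S}w(x)^2\ge\e^{-2}w(x)^2$. The integrand defining $\phi$ is positive, so
\[
|\nabla_{xy}\phi|\le\big(\eta-\varepsilon\e^{-2}w(x)^2\big)\rho(x,y).
\]
Now \eqref{eq:hphi} and \eqref{eq:h} give $h_\phi\le h\exp(-\e^{-2}w^2)$. Using $1-\e^{-s}\ge s/(1+s)$, $w\le1$, and $1+\e^2\le9$, we obtain
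\begin{equation}\label{eq:gain}
h-h_\phi\ge\frac h9\,w^2.
\end{equation}

Second, we bound the resolvent. The matrix $L=H_\phi-\Lambda$ is similar to $\Delta_K-\Lambda$, hence diagonalizable with spectrum in $[0,\infty)$. Let $z=\sqrt h+i\xi$ with $\xi\in\RR$, and let $\theta=-\arg z$. Then $\cos\theta=\sqrt h/|z|$ and $\re(\e^{i\theta}z^2)=h/\cos\theta$. By Lemma~\ref{lem:sector}, $\cE(|u|)\ge\Lambda\|u\|^2$, and \eqref{eq:gain}, every $u$ supported in $K$ satisfies
\[
\re\big(\e^{i\theta}\langle(L+z^2)u,u\rangle\big)\ge\frac1{\cos\theta}\sum_Xm\,(h-h_\phi)|u|^2\ge\frac{|z|\sqrt h}9\,\|wu\|^2.
\]
For $u=(L+z^2)^{-1}wv$, the left-hand side is at most $\|v\|\|wu\|$. Therefore
\[
\|w(L+z^2)^{-1}w\|\le\frac9{|z|\sqrt h}.
\]

Third, we pass to the semigroup. The parabola $\xi\mapsto z^2$ encloses $(-\infty,0]$, so Cauchy's formula gives
\[
\e^{-tL}=\frac1\pi\int_\RR\e^{tz^2}z\,(L+z^2)^{-1}\drm\xi,\qquad\text{and thus}\qquad
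\|w\e^{-tL}w\|\le\frac9{\pi\sqrt h}\int_\RR\e^{t(h-\xi^2)}\drm\xi=\frac{9\,\e^{th}}{\sqrt{\pi th}}.
\]
Corollary~\ref{cor:imp} also gives $\|w\e^{-tL}w\|\le\e^{th}$. Together, $(1+th)\|w\e^{-tL}w\|^2\le27\e^{2th}$. Finally,
\[
\langle\e^{-t\Delta_K}f,g\rangle=\e^{-\Lambda t}\big\langle(w\e^{-tL}w)\,w^{-1}\e^\phi f,\;w^{-1}\e^{-\phi}g\big\rangle.
\]
Since $\psi\le\rho_A$ and $d-\psi\le\rho_B$, we have $w^{-1}\e^\phi\le\e^{(\eta+\varepsilon)\rho_A}$ and $w^{-1}\e^{-\phi}\le\e^{1-\eta d}\e^{(\eta+\varepsilon)\rho_B}$. The claim follows from $\e\sqrt{27}<15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dgg}]
For finitely supported $f,g$, apply Theorem~\ref{thm:wdgg} with $\eta$ from \eqref{eq:legendre} and let $K\uparrow X$. The general case follows by density.
\end{proof}

\section{Weighted $\ell^2$-estimates for the heat kernel}\label{sec:weighted}

In this section we fix $o\in X$, $R,\kappa,n>0$, and $D=B_o(R)$. We assume
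\begin{equation}\label{eq:fk}
\lambda(U)+R^{-2}\ge\kappa\,m(U)^{-2/n}\qquad\text{for all non-empty }U\subset D.
\end{equation}

\subsection{The Dirichlet kernel of the ball}

We begin with the standard passage to a Nash inequality, cf.~\cite{G09}.

\begin{lemma}\label{lem:nash}
Let $c_n=2^{-1-4/n}$. For $0\ne f\ge0$ supported in $D$,
\[
\cE(f)+R^{-2}\|f\|^2\ge c_n\kappa\,\|f\|^{2+4/n}\|f\|_1^{-4/n}.
\]
\end{lemma}

\begin{proof}
For $l>0$ we have $f^2\le(f-l)_+^2+2lf$, $m(\{f>l\})\le\|f\|_1/l$, and $\cE((f-l)_+)\le\cE(f)$. Hence \eqref{eq:fk} yields
\[
\|f\|^2\le\kappa^{-1}(\|f\|_1/l)^{2/n}\big(\cE(f)+R^{-2}\|f\|^2\big)+2l\|f\|_1.
\]
Choose $l=\|f\|^2/(4\|f\|_1)$.
\end{proof}

The next inequality is modeled on \cite{CKS87}. The error term there involves $(\e^{|\delta|}-1)^2$, and we need the smaller quantity $\cosh\delta-1$.

\begin{lemma}\label{lem:lq}
Let $q\ge2$, let $f\ge0$ be supported in the finite set on which $H_\phi$ acts, and let $h_\phi\le h$. Then
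\[
\langle H_\phi f,f^{q-1}\rangle\ge\frac1q\,\cE(f^{q/2})-2qh\,\|f\|_q^q.
\]
\end{lemma}

\begin{proof}
For an edge, put $u=f(x)$, $v=f(y)$, $\hat u=u^{q/2}$, $\hat v=v^{q/2}$, and $k=\cosh\delta-1$. The bracket in \eqref{eq:form} equals
\[
(u-v)(u^{q-1}-v^{q-1})-k(u^{q-1}v+uv^{q-1})-\sinh\delta\,(u^{q-1}v-uv^{q-1}).
\]
By the Cauchy-Schwarz inequality for $\int_v^us^{q/2-1}\drm s$, the first term is at least $\frac{4(q-1)}{q^2}(\hat u-\hat v)^2\ge\frac2q(\hat u-\hat v)^2$. Moreover,
\[
u^{q-1}v+uv^{q-1}\le\hat u^2+\hat v^2,\qquad|u^{q-1}v-uv^{q-1}|\le|\hat u^2-\hat v^2|,\qquad|\sinh\delta|\le k+\sqrt{2k},
\]
and
\[
\sqrt{2k}\,|\hat u^2-\hat v^2|\le\frac1q(\hat u-\hat v)^2+qk(\hat u^2+\hat v^2).
\]
So the bracket is at least $\frac1q(\hat u-\hat v)^2-(2+q)k(\hat u^2+\hat v^2)$. Sum over the edges and use $2+q\le2q$.
\end{proof}

\begin{proposition}\label{prop:dirichlet}
If $\gamma\ge0$, $0<T\le R^2$, and $Th(\gamma)\le1$, then
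\[
\|\e^{\gamma\rho_o}p^D_T(o,\cdot)\|\le C_n(\kappa T)^{-n/4}.
\]
\end{proposition}

\begin{proof}
We use the iteration of \cite{FS86}. Let $\phi=-\gamma\rho_o$, $H_\phi=\e^\phi\Delta_D\e^{-\phi}$, and $f_t=\e^{-tH_\phi}f$, where $f\ge0$ is supported in $D$ and $\|f\|=1$. Since $f_T(o)=\langle\e^{\gamma\rho_o}p_T^D(o,\cdot),f\rangle$, it suffices to show $\|f_T\|_\infty\le C_n(\kappa T)^{-n/4}$. Put
\[
\alpha_q=\frac n4-\frac n{2q},\qquad A_q=\sup_{0<t\le T}(\kappa t)^{\alpha_q}\|f_t\|_q,\qquad q=2,4,8,\dots
\]
Corollary~\ref{cor:imp} gives $A_2\le\e$. Fix $q\ge4$ and $t\le T$. On the interval $I=[(1-q^{-2})t,t]$ we have
\[
\|f_\sigma\|_{q/2}\le N:=(1-q^{-2})^{-n/4}(\kappa t)^{-\alpha_{q/2}}A_{q/2}.
\]
By Lemmas~\ref{lem:lq} and~\ref{lem:nash}, the function $Y(\sigma)=\|f_\sigma\|_q^q$ satisfies on $I$
\[
Y'\le-\cE(f_\sigma^{q/2})+2q^2h(\gamma)Y\le-c_n\kappa N^{-2q/n}Y^{1+2/n}+\frac{3q^2}t\,Y.
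\]
Let $Z(\sigma)=Y(\sigma)\exp(-3q^2(\sigma-\min I)/t)\le Y(\sigma)$. Then $Z'\le-c_n\kappa N^{-2q/n}Z^{1+2/n}$. Integrating the derivative of $Z^{-2/n}$ over $I$ gives
\[
Y(t)=\e^3Z(t)\le\e^3\Big(\frac{nq^2}{2c_n\kappa t}\Big)^{n/2}N^q.
\]
Since $\alpha_q=\alpha_{q/2}+\frac n{2q}$, we obtain
\[
A_q\le(C_nq^n)^{1/q}(1-q^{-2})^{-n/4}A_{q/2}.
\]
The product of these factors over $q=4,8,\dots$ converges. Letting $q\to\infty$ finishes the proof.
\end{proof}

\subsection{Removing the boundary condition}

The next theorem replaces the mean value inequality of \cite{R24}. No functional inequality is assumed outside $D$.

\begin{theorem}\label{thm:weighted}
Let $R\ge2(n+1)S$ and let $K\supset D$ be finite. If $\beta\ge0$, $0<s\le R^2$, and $sh(\beta)\le1$, then
\[
\|\e^{\beta\rho_o}p^K_s(o,\cdot)\|\le C_n(\kappa s)^{-n/4}.
\]
\end{theorem}

\begin{proof}
We first reduce to the case
\begin{equation}\label{eq:red}
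sh(\beta)=1,\qquad S+\frac2\beta\le\frac R{n+1}.
\end{equation}
Let $\beta_0=4(n+1)/R$ and $s'=s/(16(n+1)^2)$, and define $\beta'$ by $s'h(\beta')=1$. Since $\beta_0S\le2$, we have $h(\beta_0)\le\beta_0^2\le1/s'$. Thus $\beta'\ge\beta\vee\beta_0$, and $(s',\beta')$ satisfies \eqref{eq:red}. Corollary~\ref{cor:imp} gives
\[
\|\e^{\beta\rho_o}p_s^K(o,\cdot)\|\le\e\,\|\e^{\beta'\rho_o}p_{s'}^K(o,\cdot)\|.
\]
Hence we may assume \eqref{eq:red}.

Let $g\ge0$ be supported in $K$ with $\|g\|=1$. For $\sigma\in[0,s]$ put
\[
u_\sigma=\e^{-(s-\sigma)\Delta_K}(\e^{\beta\rho_o}g),\qquad v_\sigma=p_\sigma^D(o,\cdot),\qquad\chi=1\wedge(2-2\rho_o/R)_+,\qquad J(\sigma)=\langle\chi v_\sigma,u_\sigma\rangle.
\]
We have to bound $J(0)=u_0(o)=\langle\e^{\beta\rho_o}p_s^K(o,\cdot),g\rangle$. Proposition~\ref{prop:dirichlet} gives $J(s)\le C_n(\kappa s)^{-n/4}$. Since $\chi$ is supported in $D$,
\begin{equation}\label{eq:J}
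J'=\cE(\chi v,u)-\cE(v,\chi u)=\frac12\sum_{x,y}b(x,y)\nabla_{xy}\chi\,\big(v(y)u(x)-v(x)u(y)\big).
\end{equation}

We estimate $J'$ on $I_j=[s_j,2s_j]$, where $s_j=2^{-j}s$ and $j\ge1$. Define $\gamma=\gamma_j>\beta$ by $s_jh(\gamma)=1$, and let $\tilde u=\e^{-\beta\rho_o}u$ and $\tilde v=\e^{\gamma\rho_o}v$. Apply Corollary~\ref{cor:imp} in $K$ to $\tilde u$. Apply Proposition~\ref{prop:dirichlet} at time $s_j$ and then Corollary~\ref{cor:imp} in $D$ to $\tilde v$. This yields
\begin{equation}\label{eq:energy}
\sup_{I_j}\|\tilde u\|^2+\int_{I_j}\cE(\tilde u)\drm\sigma\le2\e^2,\qquad
\sup_{I_j}\|\tilde v\|^2+\int_{I_j}\cE(\tilde v)\drm\sigma\le C_n(\kappa s_j)^{-n/2}.
\end{equation}
Consider $x\sim y$ with $\nabla_{xy}\chi\ne0$. With $\delta=\frac{\gamma+\beta}2\nabla_{xy}\rho_o$ we have
\[
v(y)u(x)-v(x)u(y)=\e^{-\frac{\gamma-\beta}2(\rho_o(x)+\rho_o(y))}\big(\e^\delta\tilde v(y)\tilde u(x)-\e^{-\delta}\tilde v(x)\tilde u(y)\big).
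\]
One of the two vertices lies outside $B_o(R/2)$. By \eqref{eq:h} and \eqref{eq:red}, the exponential in front is therefore at most
\[
\e^{-(\gamma-\beta)R/4}\le\left(\frac{h(\beta)}{h(\gamma)}\right)^{\frac{n+1}4}=2^{-j(n+1)/4}.
\]
The bracket is bounded in modulus by
\[
\tilde v(y)|\nabla_{xy}\tilde u|+\tilde u(y)|\nabla_{xy}\tilde v|+(\e^{|\delta|}-1)\big(\tilde v(y)\tilde u(x)+\tilde v(x)\tilde u(y)\big).
\]
Convexity of $\sinh$, \eqref{eq:h}, and \eqref{eq:red} give
\[
\e^{|\delta|}-1\le2\sinh(\gamma\rho(x,y))\le2\rho(x,y)h'(\gamma)\le\frac{2R}{s_j}\,\rho(x,y).
\]
Insert these bounds and $|\nabla_{xy}\chi|\le2\rho(x,y)/R$ into \eqref{eq:J}. The Cauchy-Schwarz inequality and the intrinsic property of $\rho$ yield
\[
|J'|\le2^{-j(n+1)/4}\left(\frac{\sqrt2}R\Big(\|\tilde v\|\,\cE(\tilde u)^{1/2}+\|\tilde u\|\,\cE(\tilde v)^{1/2}\Big)+\frac4{s_j}\|\tilde u\|\|\tilde v\|\right)\quad\text{on }I_j.
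\]
By \eqref{eq:energy} and $s_j\le R^2$,
\[
\int_{I_j}|J'|\drm\sigma\le C_n2^{-j(n+1)/4}\Big(\frac{\sqrt{s_j}}R+1\Big)(\kappa s_j)^{-n/4}\le C_n2^{-j/4}(\kappa s)^{-n/4}.
\]
Summing over $j\ge1$ gives $J(0)\le C_n(\kappa s)^{-n/4}$. Take the supremum over $g$.
\end{proof}

\section{From Faber-Krahn to Gaussian bounds}\label{sec:gauss}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $d=\rho(x,y)$, take $\eta$ from \eqref{eq:legendre}, and put $\beta=\eta+\varepsilon(\eta)$ and $s=\tau/4$. By \eqref{eq:h} we have $h(\beta)\le\e\,h(\eta)=\e\,\omega/t$; for $\eta=0$ this is trivial. Hence $sh(\beta)\le1$ and $s\le(t\wedge R^2)/4$.

Let $K\supset B_x(R)\cup B_y(R)$ be finite and $z\in\{x,y\}$. Theorem~\ref{thm:weighted} with $\kappa=a_zR^{-2}m(B_z(R))^{2/n_z}$ gives
\[
\|\e^{\beta\rho_z}p_s^K(z,\cdot)\|^2\le C_{n_z}\Big(\frac{R^2}{a_z\tau}\Big)^{n_z/2}\frac1{m(B_z(R))}.
\]
Also $\|\e^{\beta\rho_z}p_0^K(z,\cdot)\|^2=1/m(z)$. So we can choose $s_z\in\{0,s\}$ with
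\[
\|\e^{\beta\rho_z}p_{s_z}^K(z,\cdot)\|\le C_{n_z}M_z^{-1/2}.
\]
Let $t'=t-s_x-s_y$. The semigroup property and Theorem~\ref{thm:wdgg} with $A=\{x\}$ and $B=\{y\}$ yield
\[
p_t^K(x,y)=\big\langle\e^{-t'\Delta_K}p^K_{s_x}(x,\cdot),\,p^K_{s_y}(y,\cdot)\big\rangle\le C_{n_x}C_{n_y}\frac{\e^{-\eta d+t'h(\eta)-\Lambda t'}}{\sqrt{(1+t'h(\eta))M_xM_y}}.
\]
We have $t/2\le t'\le t$ and $t'\ge t-t\wedge R^2$. Use \eqref{eq:legendre} and let $K\uparrow X$.
\end{proof}

\begin{corollary}\label{cor:gauss}
If $R\ge S$ and $FK^+(R,a,n)$ holds in $B\subset X$, then $G(R,C_na^{-n/2},n)$ holds in $B$.
\end{corollary}

\begin{proof}
Let $t>0$ and $r=\sqrt t\vee R$. Apply Theorem~\ref{thm:local} with radius $2(n+1)r$. Then $\tau=t/(1+\omega)$ and
\[
M_z\ge\left(\frac{at}{4(n+1)^2r^2(1+\omega)}\right)^{n/2}m(B_z(r)).\qedhere
\]
\end{proof}

\section{From on-diagonal bounds and doubling to Faber-Krahn}\label{sec:converse}

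\begin{theorem}\label{thm:converse}
For $C\ge1$ and $n>0$ there are $A\ge1$ and $a\in(0,1]$, depending only on $C$ and $n$, with the following property. Let the graph be connected and infinite, $o\in X$, and $r\ge R\ge S$. If $V(R,Ar,C,n)$ and $O(R,Ar,C,n)$ hold in $B_o(Ar)$, then $FK(r,r,a,n)$ holds in $\{o\}$.
\end{theorem}

\begin{proof}
Let $k\in\NN$ be minimal with $(1+5^{-n}/C)^k\ge\e\,2^nC^2$. Put $r'=5^kr$, $A=2\cdot5^k$, and $a=25^{-k}$.

We first show reverse doubling. Let $r\le s\le r'/5$. There is a path from $o$ which leaves the finite set $B_o(3s)$. Its first vertex $z$ outside this ball satisfies $3s<\rho(o,z)\le3s+S\le4s$. Thus $B_z(s)\subset B_o(5s)\setminus B_o(s)$ and $B_o(s)\subset B_z(5s)$. Doubling at $z$ gives $m(B_o(5s))\ge(1+5^{-n}/C)\,m(B_o(s))$. Iterating,
\begin{equation}\label{eq:reverse}
m(B_o(r'))\ge\e\,2^nC^2\,m(B_o(r)).
\end{equation}

Now let $x\in B_o(r)$ and $0<t\le r'^2$. Apply (O), then (V) with radii $\sqrt t\vee R$ and $2r'$, and then $B_o(r')\subset B_x(2r')$ and \eqref{eq:reverse}. This gives
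\[
p_t(x,x)\le C^2\Big(\frac{2r'}{\sqrt t}\Big)^n\frac1{m(B_x(2r'))}\le\Big(\frac{r'}{\sqrt t}\Big)^n\frac1{\e\,m(B_o(r))}.
\]
For non-empty $U\subset B_o(r)$, taking the trace of $\e^{-t\Delta_U}$ yields
\[
\e^{-t\lambda(U)}\le\sum_{x\in U}m(x)p_t(x,x)\le\frac1\e\Big(\frac{r'}{\sqrt t}\Big)^n\frac{m(U)}{m(B_o(r))}.
\]
Choose $t=r'^2\big(m(U)/m(B_o(r))\big)^{2/n}\le r'^2$. Then $\lambda(U)\ge1/t$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial. Theorem~\ref{thm:doubling} and Corollary~\ref{cor:gauss} give (ii)$\Rightarrow$(iii), and Theorem~\ref{thm:converse} gives (iv)$\Rightarrow$(i). Clearly, (i) and (iv) together imply (v). Finally, assume (v). For $t\le R^2$, Theorem~\ref{thm:local} with $x=y$ and radius $R'$ gives
\[
p_t(x,x)\le C_n\Big(\frac{R'^2}{at}\Big)^{n/2}\frac1{m(B_x(R'))}\le C_na^{-n/2}\Big(\frac{R^2}t\Big)^{n/2}\frac1{m(B_x(R))}.
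\]
Hence (iv) holds.
\end{proof}

\section{Optimality}\label{sec:examples}

All examples start from $\ZZ$ with $m=2$ and $b(k,k+1)=1$. We add further vertices, each lying \emph{above} an integer $\pi(x)$. We set $\pi(k)=k$ on $\ZZ$ and $\rho(x,y)=|\pi(x)-\pi(y)|$. In each example $\rho$ is an intrinsic pseudo-metric with $S=1$.

\begin{lemma}\label{lem:layer}
Let $n\ge1$. Suppose that above each integer there is at most one added vertex, and that its measure is at most $2$. If $r\ge1$ and $b(x,\pi(x))=m(x)^{1-2/n}$ for all added vertices $x\in B_o(r)$, then $FK(r,r,1/720,n)$ holds in $\{o\}$.
\end{lemma}

\begin{proof}
Let $f$ be real and supported in $U\subset B_o(r)$, and let $v=m(U)$. From any $k\in U\cap\ZZ$, a zero of $f$ in $\ZZ$ is reached in at most $v$ steps. Hence $f(k)^2\le v\,\cE(f)$ and $\sum_\ZZ mf^2\le v^2\cE(f)$. For added vertices $x\in U$,
\[
m(x)f(x)^2\le2v^{2/n}b(x,\pi(x))\big(f(x)-f(\pi(x))\big)^2+2m(\pi(x))f(\pi(x))^2.
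\]
Thus $\|f\|^2\le(2v^{2/n}+3v^2)\cE(f)$. Since $v\le m(B_o(r))\le12r$ and $2/n\le2$, we have
\[
r^2\Big(\frac v{m(B_o(r))}\Big)^{2/n}\ge r^2\Big(\frac v{12r}\Big)^{2/n}\ge\frac{v^2\vee v^{2/n}}{144}.
\]
The claim follows.
\end{proof}

For a path $x_0\sim\dots\sim x_N$ we use the lower bound
\begin{equation}\label{eq:path}
m(x_N)p_t(x_0,x_N)\ge\prod_{k=0}^{N-1}\frac{b(x_k,x_{k+1})}{m(x_k)}\int_\Sigma\exp\Big(-\sum_{k=0}^Ns_k\Deg_{x_k}\Big)\drm s_0\cdots\mathrm ds_{N-1},
\end{equation}
where $\Sigma=\{s_k\ge0,\ s_0+\dots+s_N=t\}$ has volume $t^N/N!$. The right-hand side is the probability that the jump process follows exactly this path up to time $t$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For each $N=2,4,8,\dots$ add vertices $x_0,\dots,x_N$ with $\pi(x_k)=2N+k$. The intervals $[2N,3N]$ are disjoint. For $0\le k<N$ put
\[
j_k=(k+1)\wedge(N-k),\qquad b_k=\big(1+N/j_k^2\big)^{-n/2},
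\]
and let $b_{-1}=b_N=0$. Define
\[
b(x_k,x_{k+1})=b_k,\qquad m(x_k)=b_{k-1}+b_k,\qquad b(x_k,\pi(x_k))=m(x_k)^{1-2/n}.
\]
Lemma~\ref{lem:layer} gives $FK(1,1/720,n)$ in $X$. Let $x^N=x_0$ and $y^N=x_N$.

We have $\Deg_{x_k}=1+m(x_k)^{-2/n}$ and $\sum_kj_k^{-2}<4$, so $\sum_{k=0}^N\Deg_{x_k}\le7(N+1)$. Each $s_k$ has mean $t/(N+1)$ on $\Sigma$. By Jensen's inequality, the integral in \eqref{eq:path} is at least $\e^{-7t}t^N/N!$. Since $m(x_0)=m(x_N)=b_0=b_{N-1}$, we obtain
\[
p_t(x_0,x_N)\ge\e^{-7t}\frac{t^N}{N!}\,\frac1{b_0}\prod_{k=1}^{N-1}\frac{\sqrt{b_{k-1}b_k}}{b_{k-1}+b_k}
=\e^{-7t}\frac{t^N}{N!}\,(1+N)^{n/2}\prod_{k=1}^{N-1}\frac1{2\cosh\big(\frac12\ln\frac{b_k}{b_{k-1}}\big)}.
\]
Now $|\ln(b_k/b_{k-1})|\le n/(k\wedge(N-k))$ and $\cosh u\le\e^{u^2/2}$. So the last product is at least $2^{-N}\e^{-n^2}$. From $\arsinh u\ge\ln(2u)$ and $\omega\le N$ we get $\e^{-\zeta(N,t)}\le(\e t/(2N))^N$. With $N!\le\e\sqrt N(N/\e)^N$ we conclude
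\[
p_t(x_0,x_N)\ge\e^{-7t-n^2-1}N^{\frac{n-1}2}\e^{-\zeta(N,t)}.
\]
Since $1+\omega\le2N$ and all balls have measure at least $2$, the theorem follows.
\end{proof}

The same computation gives $\sqrt{m(x_0)m(x_N)}\,p_t(x_0,x_N)\ge c_{n,t}N^{-1/2}\e^{-\zeta}$. Hence the power of $1+\omega$ in Theorem~\ref{thm:dgg} is optimal as well.

\begin{remark}[the radius in Theorem~\ref{thm:local}]
A lower bound on $R/S$ of order $n$ is necessary. Let $2\le N<n/4$ and add $x_0,\dots,x_N$ above $0,\dots,N$. Let $m(x_k)=2\mu$ and $b(x_k,x_{k+1})=\mu$, and join $x_k$ to $k$ with weight $(2\mu)^{1-2/n}$ for $k<N$ only. By Lemma~\ref{lem:layer}, (FK) holds in $B_{x_0}(N-1)$ uniformly in $\mu\le1$. For small $\mu$, restricting \eqref{eq:path} to $s_0,\dots,s_{N-1}\le\mu^{2/n}$ gives $m(x_N)p_1(x_0,x_N)\ge c\mu^{2N/n}$. Therefore
\[
p_2(x_0,x_0)\ge m(x_N)p_1(x_0,x_N)^2\ge c'\mu^{4N/n-1}\longrightarrow\infty,\qquad\mu\to0.
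\]
\end{remark}

Our last example shows that the small-scale conditions in Theorem~\ref{thm:main} can be neither dropped nor replaced by the local regularity property of \cite{R24}.

\begin{proposition}\label{prop:small}
There are a connected infinite graph with $S=1$ and a constant $C$ such that $V(2,C,1)$ holds in $X$ and
\[
p_{r^2}(x,x)\le\frac C{m(B_x(r))},\qquad\frac{m(B_x(r))}{m(x)}\le C(1\vee\Deg_x)^{1/2}\,r,\qquad x\in X,\ r\ge2,
\]
but $FK(R,a,n)$ fails in $X$ for all constants $R,a,n>0$.
\end{proposition}

\begin{proof}
Above each integer $k\ge1$ add a pair $P_k$ of vertices of measure $\e^{-k}$. Join them to each other with weight $\e^{2k}$, and join each of them to $k$ with weight $k\e^{-k}$. Then $m(B_x(r))$ is comparable to $r$ for $r\ge1$, and $\Deg\ge\e^{3k}$ on $P_k$. This gives doubling and the second inequality. Testing with $\Eins_{P_k}$ gives $\lambda(P_k)\le k$, while $m(P_k)=2\e^{-k}$. So (FK) fails at every fixed radius as $k\to\infty$.

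For the heat kernel bound, let $f\ge0$ with $\|f\|=1$, and let $f_t=\e^{-t\Delta}f$. For $k\in\ZZ$, telescoping along $\ZZ$ and the spectral theorem give
\[
f_t(k)^2\le\sqrt2\,\|f_t\|\,\cE(f_t)^{1/2}\le\sqrt2\,t^{-1/2}.
\]
The mean $F(t)$ of $f_t$ over $P_k$ solves $F'=-k(F-f_t(k))$, and $F(0)\le\e^{k/2}$. Hence for $t\ge1$
\[
F(t)\le\e^{k/2-kt}+2\int_0^tk\e^{-k\sigma}(t-\sigma)^{-1/4}\drm\sigma\le C't^{-1/4}
\]
with an absolute constant $C'$, as one sees by splitting the integral at $t/2$. Since $f_t\le2F(t)$ on $P_k$, duality yields $p_{2t}(x,x)=\|p_t(x,\cdot)\|^2\le C''t^{-1/2}$ for all $x\in X$ and $t\ge1$.
\end{proof}

\end{document}
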